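\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\var}{\operatorname{var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\large\bf How many commodities does a market need?}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract.} When a continuum of goods is conflated into finitely many commodities, a competitive equilibrium may be Pareto-dominated under another classification. We prove that goods can always be graded into $m$ commodities of equal equilibrium value. No planner or coalition using $k$ commodities can then improve on the market while saving a share $(k-1)/(m+k-1)$ of its resources, whatever the number of agents and their concave utilities. The guarantee extends to all Arrow-Debreu allocations of bounded variation, where it is exactly optimal. To remove the loss against $k$ commodities altogether with $n$ agents, $n(k-1)+1$ commodities are sufficient and in general necessary.
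}

\section{Introduction}

Where should an exchange draw the line between one commodity and the next? Electricity delivered at two different instants is, in principle, two different goods. A power exchange cannot open a market for each instant, so it divides the day into a few blocks and treats all the energy within a block as the same product. Levin and Milgrom (2010) call this practice \emph{conflation}. It keeps markets thick, but it rules out some mutually beneficial trades. The exchange would like to know where to place the boundaries, how many blocks it needs, and how much is lost.

Urbinati and LiCalzi (2025) give a general equilibrium model of conflation, in which a \emph{classification} partitions a continuum of goods into finitely many intervals. They show that the first Welfare Theorem fails across classifications, and that refining a classification may reduce social welfare. They also prove that some competitive outcome with at most $k$ commodities is undominated by the other \emph{competitive} outcomes with at most $k$ commodities. Their analysis leaves open how a classification should be selected, and how a well-chosen market compares with what a planner could achieve. This paper answers both questions in their model.

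Our main result concerns a simple rule: choose the commodities so that their total stocks have the same market value. For the power exchange, this means short blocks when energy is dear and long blocks when it is cheap. Prices move with the boundaries, but we prove that for every $m$ some classification into $m$ commodities satisfies the rule at its own equilibrium prices. Following Debreu (1951), we measure the loss by the share of resources that could be discarded while making everyone better off. Against a planner with $k$ commodities, the loss is at most
$$\frac{k-1}{m+k-1}.$$
The same classification achieves this for all $k$ at once, and against every coalition. The bound involves neither the preferences nor the number of agents, and the rule can be verified from prices and supplies alone. Against an unconflated allocation whose shares have total variation $v$, the loss is at most $v/(m+v)$. No other way of choosing $m$ commodities has a better guarantee, for any $m$ and any $v$.

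We then ask how many commodities remove the loss. With $n$ agents, there is always a competitive equilibrium with at most $n(k-1)+1$ commodities such that no coalition can gain by seceding and adopting its own $k$ commodities. This gives an endogenous, stable classification. The number cannot be lowered for any $n,k\ge2$, even if only the grand coalition may object. If utilities are additively separable across goods, then $k+2n-1$ commodities suffice to match the planner, and for $n,k\ge 3$ this is optimal up to three commodities. These comparisons are in the spirit of Bulow and Klemperer (1996): a simple institution, somewhat enlarged, does as well as an optimal one.

The closest quantitative work is Kroer et al.~(2022), who bound the loss from merging items in a linear Fisher market by the error made in approximating the valuations. Wilson (1989) and McAfee (2002) bound the loss from using few classes in rationing and in matching. These results rest on the form of preferences. Garg, Tao and V\'egh (2025) show that, for a fixed set of commodities and concave utilities, every equilibrium attains a fraction $(1/e)^{1/e}$ of the maximal Nash welfare. Applied to the best classification, this gives a cardinal guarantee with a constant loss; ours is ordinal and the loss vanishes as $m$ grows. In Gul, Pesendorfer and Strzalecki (2017) each consumer chooses her own coarse partition, whereas here the partition is common.

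For homogeneous utilities, the theorem of Eisenberg (1961) implies that a market needs no more commodities than the planner. Demange and Laroque (1995) characterize optimal asset structures of a given size in a linear Gaussian model. Beyond such cases, Guesnerie (1975) and Dierker, Dierker and Grodal (2002) show in other nonconvex settings that \emph{all} equilibria may fail to be (constrained) efficient. We find the same obstruction under conflation, and determine how many commodities overcome it.

\section{The model}

We use the model of Urbinati and LiCalzi (2025), with a non-atomic endowment and non-satiated agents.

\paragraph{Goods and agents.}
The space of goods is $\mathcal I=[0,1]$ and the endowment is the Lebesgue measure, written $|\cdot|$. (Any non-atomic endowment takes this form after relabeling goods by their quantiles.) A \emph{bundle} is a function $b\in L^1_+$, and its \emph{mass} is $\int b$. A number also denotes the corresponding constant bundle.

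There are $n\ge2$ agents. Agent $i$ has a claim $\kappa_i>0$, with $\sum_i\kappa_i=1$, and a utility $U_i:L^1_+\to\mathbb R$ that is concave, monotone and norm-continuous. Non-satiation means that $U_i(b+\varepsilon)>U_i(b)$ for every bundle $b$ and every $\varepsilon>0$. These data define an \emph{economy}.

\paragraph{Classifications.}
A \emph{classification} $\pi$ is a finite partition of $\mathcal I$ into intervals of positive length, called \emph{commodities}. Their endpoints in $(0,1)$ are the \emph{cuts}. We write $\Pi_k$ for the set of classifications with at most $k$ commodities. A \emph{$\pi$-bundle} $b$ takes a constant value $b_C$ on each $C\in\pi$, so that $b_C$ is the fraction of the stock of $C$ that it contains.

\paragraph{Competitive configurations.}
A \emph{configuration} $\langle\pi,x\rangle$ assigns a $\pi$-bundle $x^i$ to each agent, with $\sum_ix^i\le1$. We describe prices by \emph{value shares}: $q_C\ge0$ is the value of the whole stock of $C$, and $\sum_Cq_C=1$. A $\pi$-bundle $b$ costs $q\cdot b=\sum_Cq_Cb_C$. The configuration is \emph{competitive} at $q$ if each $x^i$ maximizes $U_i$ among the $\pi$-bundles that cost at most $\kappa_i$. It is then \emph{individually rational}: $U_i(x^i)\ge U_i(\kappa_i)$ for all $i$. The \emph{unit price} of $C$ is $p_C=q_C/|C|$, and prices are \emph{flat} if all unit prices equal $1$.

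\paragraph{Improvements.}
Let $S$ be a nonempty coalition, let $\kappa(S)=\sum_{i\in S}\kappa_i$, and let $r>0$. An \emph{$r$-allocation} for $S$ is a family of bundles $y=(y^i)_{i\in S}$ with
$$\sum_{i\in S}y^i(t)=r\kappa(S)\quad\text{for all }t.$$
Thus $S$ uses a fraction $r$ of its endowment. The allocation \emph{improves upon} $x$ if $U_i(y^i)>U_i(x^i)$ for all $i\in S$. It \emph{uses $k$ commodities} if it consists of $\rho$-bundles for some $\rho\in\Pi_k$. It need not be supported by prices. We call the grand coalition the \emph{planner}. When utilities are strictly monotone, any Pareto improvement can be made strict for all agents without changing its classification, so improvement by the planner with $r=1$ is equivalent to Pareto dominance.

\paragraph{Variation.}
To compare a market with allocations that use no classification at all, define the \emph{variation} of an $r$-allocation by
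$$\var(y)=\frac1{r\kappa(S)}\ \sup_{t_0<\dots<t_l}\ \sum_{j=1}^l\sum_{i\in S}\left[y^i(t_j)-y^i(t_{j-1})\right]^+ .$$
This is the total share that changes hands as we move across the goods. If $y$ uses $k$ commodities, then $\var(y)\le k-1$. If there are two agents and the share of the first is monotone in $t$, then $\var(y)\le1$, even though $y$ may treat every good differently.

\section{Market values matter}

Proofs of the positive results are collected in the appendix, and the matching lower bounds are established by examples in the text. We begin by observing that a classification fixed without regard to the market offers little protection, however fine it is.

\begin{example}
Fix any $\pi$, and take disjoint intervals $J_1,\dots,J_k$ inside one of its commodities. There are $k$ agents with equal claims and $U_i(b)=\int_{J_i}b$. In equilibrium, each receives a fraction $1/k$ of that commodity. A planner who separates the $J_i$'s improves upon this outcome with an $r$-allocation for every $r>1/k$.
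\end{example}

In this example, one commodity carries all the market value. The next result, which is a first Welfare Theorem across classifications, shows that a large loss always requires such a concentration of value.

\begin{prop}\label{p:welfare}
Let $\langle\pi,x\rangle$ be competitive at $q$, and let $q^*=\max_Cq_C$. If an $r$-allocation $y$ for some coalition improves upon $x$, then $r\left[1+q^*\var(y)\right]>1$.
\end{prop}

The idea is to round each $y^i$ up to a tradable bundle, which agent $i$ cannot afford. Rounding is costly only where the shares vary, and the total cost is controlled by $q^*$. This is the classical estimate for upper Riemann sums of a function of bounded variation, with market value in place of length.

With $m$ commodities, $q^*$ is at least $1/m$. We call a configuration \emph{balanced} if it is competitive at equal value shares. Our main theorem states that balanced configurations exist, and that their guarantee is the best possible.

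\begin{thm}\label{t:main}
Let $m\ge1$.
\begin{enumerate}
\item[(a)] Every economy has a balanced configuration with $m$ commodities. For every $v\ge0$, no coalition can improve upon it with an $r$-allocation of variation at most $v$ if
$$r\le\frac m{m+v}.$$
\item[(b)] For every $v>0$ and $r>m/(m+v)$, there is an economy where the planner improves upon every individually rational configuration with at most $m$ commodities by an $r$-allocation of variation at most $v$.
\end{enumerate}
\end{thm}

The existence claim is related to equipartition theorems for a segment, such as Avvakumov and Karasev (2023). There, the value of an interval depends only on its endpoints. Here it depends on the whole classification and on the equilibrium selected: indeed, Urbinati and LiCalzi (2025, Example~2) show that moving one cut changes the relative price of two other commodities, and not monotonically. We therefore determine cuts and prices together, in a single fixed point.

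\subsection{The guarantee is sharp}

The following example proves Theorem~\ref{t:main}(b), with smooth and additively separable utilities.

\begin{example}
Let $r_0=m/(m+v)$, $L=1-r_0$ and $V=mL=vr_0$. Take $n\ge2/r_0$ agents with equal claims. Divide the circle $\mathbb R/\mathbb Z$ into $n$ equal arcs $A_1,\dots,A_n$. Let $s_i(t)$ be the length of the intersection of $A_i$ with the moving arc $[Vt,Vt+1/n]$. Then $0\le s_i\le1/n$ and $\sum_is_i=1/n$. Except at finitely many $t$, one $s_i$ rises at rate $V$, one falls at rate $V$, and the others are constant. The utility of agent $i$ and its certainty equivalent are
$$U_i(b)=-\int e^{-\beta(b-s_i)},\qquad c_i(b)=-\frac1\beta\log\left[-U_i(b)\right].$$
Choose $\tau>0$ with $r_0+2n\tau<r$, and then $\beta>0$ with $e^{-\beta\tau}\le\min\{\tau/V,1/m\}$.

Let $\langle\pi,x\rangle$ be individually rational, with $\pi\in\Pi_m$. Then $c_i(x^i)\ge c_i(1/n)\ge0$. Some commodity $C$ contains an open interval $J$ of length $1/m$. Put $\sigma_i=\sup_Js_i$. As $t$ runs over the closure of $J$, the moving arc sweeps an arc $B$ of length $L+1/n\le1-1/n$. Up to endpoints, $A_i\cap B$ is empty or is a single arc of length at most $1/n$, which the moving arc covers at some time. Hence $\sum_i\sigma_i=L+1/n$.

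We have $s_i\ge\sigma_i-\tau$ on a part of $J$ of length at least $\min\{\tau/V,1/m\}$. Integrating over this part gives $c_i(x^i)\le x^i_C-\sigma_i+2\tau$. Summing over agents,
$$\frac1n+\sum_ic_i(x^i)\le1-L+2n\tau<r.$$
So there is $\theta>0$ such that the bundles $y^i=s_i+c_i(x^i)+\theta$ sum to $r$. They satisfy $c_i(y^i)=c_i(x^i)+\theta$, and $\var(y)=V/r<v$.
\end{example}

\subsection{Markets and planners}

We now restrict the planner to finitely many commodities, as the market is. Theorem~\ref{t:main} still gives the right order of magnitude for the loss, even when the market has many more commodities than the planner.

\begin{thm}\label{t:planner}
Let $\varepsilon(m,k)=(k-1)/(m+k-1)$.
\begin{enumerate}
\item[(a)] No coalition can improve upon a balanced configuration with $m$ commodities by an $r$-allocation that uses $k$ commodities and has $r\le1-\varepsilon(m,k)$.
\item[(b)] For all $m\ge1$ and $k\ge3$, there is an economy where the planner improves upon every competitive configuration with at most $m$ commodities, using $k$ commodities and $r=1-\varepsilon(m,k)/192$.
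\end{enumerate}
\end{thm}

Part (a) is Theorem~\ref{t:main}(a) with $v=k-1$. For instance, a balanced market with as many commodities as the planner loses less than one half of the resources, and one with $19(k-1)$ commodities loses at most five percent. By part (b), for $k\ge3$ the number of commodities needed to guarantee a small loss $\varepsilon$ is of order $k/\varepsilon$.

Part (b) relies on income effects. We use utilities of the form
\begin{equation}\label{e:form}
U_i(b)=\min\left\{\int b-\kappa_i+\gamma g_i(b),\ \eta\int b\right\},
\end{equation}
where $\gamma,\eta>0$ and $g_i$ is concave, Lipschitz, zero on constants, and unchanged when a constant is added to $b$. The term $g_i$ rewards a distinction among goods that matters only to agent $i$. An agent who lacks it would pay much to get it, while an agent who has it would give it up for little. This is a reversal of the kind noted by Scitovsky (1941). In all the remaining examples utilities are strictly monotone, so in equilibrium prices are positive, budgets are exhausted, and markets clear.

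\begin{example}
Let $N=m+k-1$ and $j=\lfloor(k-1)/2\rfloor$. Divide $\mathcal I$ into $N$ equal \emph{windows}, and let $B_i$ be the middle third of window $i$. There is a \emph{dealer} with claim $7/8$ and utility $\int b$. Each window $i$ has an \emph{owner}, with claim $\kappa=1/(8N)$. Let $M_i(b)$ be the larger of the averages of $b$ over the two outer thirds of window $i$. Owner $i$ has utility \eqref{e:form}, with
$$g_i(b)=3N\int_{B_i}\min\left\{b-M_i(b),\tfrac12\right\},\qquad\gamma=\frac1{6N},\qquad\eta=\frac1{16N}.$$
Adding $f\ge0$ to $b$ lowers $\gamma g_i$ by at most $\frac12\int f$, so $U_i$ is strictly monotone.

We claim that equilibrium prices are flat under every classification. The dealer buys only at the lowest unit price and cannot get a mass above $1$, so all unit prices are at least $7/8$. Thus an owner has mass at most $1/(7N)$, and $M_i(x^i)\le3/7$. Suppose that $p_C>1$ for some $C$. The dealer holds none of $C$. An owner $i$ who holds $C$ can raise her mass by selling a little of it and buying a constant bundle. This does not lower $g_i$, unless $C$ meets $B_i$ and $x^i_C\le M_i(x^i)+\frac12<1$. Therefore $C$ has $h\ge2$ holders and meets the middle third of each of their windows. It follows that $|C|\ge2(h-1)/(3N)>h\kappa$, and the holders cannot afford $C$. This proves the claim.

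Consider a competitive configuration with at most $m$ commodities. The dealer has utility $7/8$, and each owner has utility at most $\eta\kappa$. At least $k$ windows have no interior cut, and their owners have utility $0$. The planner selects $j$ of these owners and cuts at the endpoints of their $B_i$'s, which creates at most $k$ commodities. A selected owner receives $\frac9{32}\one_{B_i}$. This has mass $3\kappa/4$ and $\gamma g_i=3\kappa/8$, so her utility is positive. Every other owner receives the constant $(1+2\eta)\kappa$, which has utility above $\eta\kappa$.

These bundles sum to less than $1/2$ at every $t$, and their total mass is less than
$$\tfrac18-\tfrac14j\kappa+2\eta\kappa N\le\tfrac18-\tfrac18j\kappa .$$
With $r=1-j\kappa/8=1-j/(64N)$, the remainder gives the dealer a mass above $7/8$. Since $j\ge(k-1)/3$, Theorem~\ref{t:planner}(b) follows.
\end{example}

\subsection{Goods with several attributes}

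Suppose for this subsection that the space of goods is $[0,1]^d$, with the Lebesgue measure. A \emph{nested classification} of type $(m_1,\dots,m_d)$ divides the goods into $m_1$ intervals of the first attribute, divides each class into $m_2$ intervals of the second attribute, and so on. The cuts may differ across classes. A \emph{grid} is a nested classification where they do not.

\begin{prop}\label{p:multi}
Every economy has a balanced configuration based on a nested classification of any given type $(m_1,\dots,m_d)$. If an $r$-allocation based on a grid of type $(k_1,\dots,k_d)$ improves upon it, then $r>\prod_j m_j/(m_j+k_j-1)$.
\end{prop}

\section{Removing the loss}

We return to $\mathcal I=[0,1]$ and ask when a market cannot be improved upon at all with $k$ commodities. From now on, every improvement has $r=1$.

One case is classical. If all utilities are homogeneous of degree one, an allocation that maximizes $\prod_iU_i^{\kappa_i}$ for given commodities is competitive (Eisenberg, 1961). Maximizing also over $\Pi_k$ gives a competitive configuration with at most $k$ commodities that the planner cannot improve upon with $k$ commodities. For general utilities, the market needs more commodities than the planner.

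\subsection{Stable classifications}

A configuration is \emph{$k$-stable} if no coalition can improve upon it using $k$ commodities. No group of agents can then gain by withdrawing its endowment and setting up a rival exchange with $k$ commodities of its own design, whatever rule that exchange uses to allocate them.

\begin{thm}\label{t:stable}
Let $n,k\ge2$.
\begin{enumerate}
\item[(a)] Every economy with $n$ agents has a $k$-stable competitive configuration with at most $n(k-1)+1$ commodities.
\item[(b)] There is an economy with $n$ agents where the planner, using $k$ commodities, improves upon every competitive configuration with at most $n(k-1)$ commodities.
\end{enumerate}
\end{thm}

The intuition for (a) is that a market is immune to any rival whose cuts it already contains. The most threatening rival depends on the equilibrium utilities, through $n-1$ parameters. The market can track this rival continuously if it carries the cuts of $n$ rivals at a time.

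Part (b) implies that, among the configurations with at most $k$ commodities, none need be both competitive and Pareto-optimal. This happens already for $n=k=2$. The next example proves it.

\begin{example}
Let $K=n(k-1)$, and give each agent the claim $\kappa=1/n$. Divide $\mathcal I$ into $K$ equal windows, and assign $k-1$ of them to each agent. Put $\delta=\kappa/(10K)$. For a window $W$, let $f_W$ equal $-\delta$ on its left half and $\delta$ on its right half, and define
$$d_W(b)=\frac K\delta\,\min_{a\in\mathbb R}\int_W|b-a-f_W|.$$
This function is convex and $(K/\delta)$-Lipschitz, and it equals $1$ when $b$ is constant on $W$. Agent $i$ has utility \eqref{e:form}, where $g_i=1-\max_Wd_W$ with the maximum taken over her windows, $\gamma=\delta/(2K)$, and $\eta=\gamma/2$. These utilities are strictly monotone.

Let $\langle\pi,x\rangle$ be competitive, with fewer than $K$ cuts. We show first that prices are flat. View the unit prices as a step function $p$, and set $P_t=\int_t^1(p-1)$ for each cut $t$. A $\pi$-bundle $b$ with jumps $J_t$ costs
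$$\int pb=\int b+\sum_tP_tJ_t .$$
If prices are not flat, then $P=\max_t|P_t|$ is positive; let it be attained at $t^*$.

For each window $W$, minimize $d_W$ over the functions that are constant on the commodities. By truncation, some minimizer takes values in $[-\delta,\delta]$, so its jumps have size at most $2\delta$. Define $b^i$ as follows. In the interior of each window of $i$, it has the jumps of this minimizer. If $t^*$ is not interior to a window of $i$, it also has the jump $-(\kappa/4)\operatorname{sign}P_{t^*}$ at $t^*$. It has no other jumps, and its level is fixed by $\int pb^i=\kappa$.

The oscillation of $b^i$ is at most $2\delta K+\kappa/4<\kappa$, so $b^i\ge0$. Since $b^i$ is affordable and $g_i(b^i)\ge g_i(x^i)$, the optimality of $x^i$ requires $\int x^i\ge\int b^i$. Each cut is interior to at most one window, and at least one agent has the extra jump. Hence
$$\sum_i\int x^i\ \ge\ 1-2\delta KP+\frac\kappa4P\ >\ 1,$$
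which contradicts feasibility.

Thus prices are flat, and every agent has mass $\kappa$ and utility at most $\eta\kappa=\gamma/(2n)$. Some window has no interior cut, so its owner $\ell$ has $U_\ell(x^\ell)\le0$. The planner cuts at the midpoints of the $k-1$ windows of $\ell$. She gives $\ell$ the bundle $y^\ell$ with a jump $2\delta$ at each cut and mass $\kappa-\gamma/2$. It takes values in $(0,1)$ and has $g_\ell(y^\ell)=1$, so $U_\ell(y^\ell)>0$. Each other agent receives $(1-y^\ell)/(n-1)$. This bundle is constant on each of his windows and has mass $\kappa+\gamma/(2n-2)$, so his utility exceeds $\eta\kappa$.
\end{example}

\subsection{Separable preferences}

A utility is \emph{separable} if $U_i(b)=\int u_i(t,b(t))\,dt$, with $u_i(t,\cdot)$ concave and nondecreasing. For these utilities, the market needs about two extra commodities per agent, however large $k$ is.

\begin{thm}\label{t:separable}
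Consider economies with $n$ agents and separable utilities.
\begin{enumerate}
\item[(a)] For every $k$, each such economy has a competitive configuration $\langle\pi,x\rangle$ with at most $k+2n-1$ commodities, and weights $\lambda_i\ge0$ summing to $1$, such that
$$\sum_i\lambda_iU_i(x^i)\ge\sum_i\lambda_iU_i(y^i)$$
for every configuration $\langle\rho,y\rangle$ with $\rho\in\Pi_k$. In particular, the planner cannot improve upon $x$ using $k$ commodities.
\item[(b)] For all $n,k\ge3$, there is such an economy where the planner, using $k$ commodities, improves upon every competitive configuration with fewer than $k+2n-4$ commodities.
\end{enumerate}
\end{thm}

The proof of (a) attaches a shadow cost to each cut. Classifications that are optimal net of this cost can be spliced together at a loss of twice the cost per splice. We let the shadow cost adjust together with the prices and the welfare weights of Negishi (1960). The result resembles Starr (1969) and Stromquist and Woodall (1985), where the cost of a nonconvexity is likewise bounded by a dimension. Our last example proves (b).

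\begin{example}
All claims are $\kappa=1/n$. Agent $n$ is a dealer with utility $\int b$. Agent $i<n$ has utility
$$U_i(b)=\int b-A\,T_i(b),\qquad T_i(b)=\int_{\mathcal I\setminus B_i}(\kappa+\theta_i-b)^+ .$$
Let $h=\lceil(k-1)/2\rceil$ and $A=24hn$. The set $B_1$ consists of $h$ intervals of length $w$, and each of $B_2,\dots,B_{n-1}$ is one interval of length $w'=3hw$. We call these intervals \emph{spikes}. They lie at distance at least $2d$ from each other and at least $d$ from $0$ and $1$, except that one spike of $B_1$ is $[0,w]$ when $k$ is even. Thus $B_1$ has $k-1$ endpoints in $(0,1)$.

Fix a small $d>0$ and let $\theta_1=\delta=\min\{\kappa d/2,1/n^2\}$. Then take $w$ so small that $w'\le d/2$ and $2hw\le\delta$. Let $\theta_i=\theta=\kappa w/(4n)$ for $1<i<n$, and put $T=\delta-h(\kappa+\delta)w\ge0$.

Equilibrium prices are flat. Otherwise the dealer holds none of the dearest commodity $C$, and some $i<n$ has $x_C^i\ge1/(n-1)>\kappa+\theta_i$. She would gain by exchanging a little of $C$ for the cheapest commodity. Hence all agents have mass $\kappa$. The function $f_i=(\kappa+\theta_i-x^i)^+$ therefore satisfies $\int f_i\ge\theta_i$ and $f_i\le\kappa+\theta_i$. In particular, $U_1(x^1)\le\kappa-AT$, and all the other utilities are at most $\kappa$.

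Call a spike \emph{isolated} if its open $d$-neighborhood contains at least two cuts, or at least one in the case of $[0,w]$. Isolating all spikes takes $k+2n-5$ cuts. With fewer than $k+2n-4$ commodities, some spike is not isolated. Every commodity that meets it has length at least $d$, so $f_i\le\frac1d\int f_i$ on this spike.

Suppose that the spike belongs to $B_1$. Then
$$T_1(x^1)\ge\delta(1-w/d)-(h-1)(\kappa+\delta)w\ge T+\kappa w/2 .$$
The planner cuts at the endpoints of $B_1$. Agent $1$ receives a bundle of mass $\kappa-\kappa w/4$ that is zero on $B_1$ and constant elsewhere. It has $T_1=T+\kappa w/4$, so she gains because $A>1$. Agents $2,\dots,n-1$ receive $\kappa+\theta$ and gain. The dealer receives the remainder, of mass $\kappa+\kappa w/4-(n-2)\theta>\kappa$.

Suppose instead that the spike is $B_\ell$, with $1<\ell<n$. Then $T_\ell(x^\ell)\ge\theta/2$, and so $U_\ell(x^\ell)\le\kappa(1-w')$. The planner cuts at the two endpoints of $B_\ell$. Agent $\ell$ receives $\kappa+\theta$ outside $B_\ell$ and zero inside, with utility $(\kappa+\theta)(1-w')$. Agent $1$ receives the constant $\kappa+2h\kappa w$, which has $T_1\le T$. The other agents $i<n$ receive $\kappa+\theta$. All of them gain, and the dealer is left with a mass of at least $\kappa+h\kappa w-(n-2)\theta>\kappa$.

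In both cases the bundles of agents $i<n$ are bounded by $\kappa+\delta<1/(n-1)$, so the dealer's bundle is nonnegative.
\end{example}

\section{Conclusions}

The first Welfare Theorem survives conflation in a quantitative form. The loss of any competitive equilibrium is bounded by its largest value share times the variation of the competing allocation. Value shares can always be equalized, and doing so gives the best possible guarantee against allocations of bounded variation. Exact stability against $k$ commodities is also attainable, but the number of commodities it requires grows with the number of agents.

Our existence results select an equilibrium when there are several, although Proposition~\ref{p:welfare} applies to all of them. We have not shown that any process of regrading converges to a balanced configuration. The best constant in Theorem~\ref{t:planner} and the gap of three commodities in Theorem~\ref{t:separable} also remain open.

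\appendix
\section*{Appendix: proofs}

We write $\Delta_K$ for the unit simplex in $\mathbb R^K$, and $U(x)$ for the vector of utilities $(U_i(x^i))_i$. The first lemma adds a designer, who chooses the classification, to the game of Arrow and Debreu (1954). It holds for goods in $[0,1]^d$.

\begin{lem}\label{l:fixed}
Let $Z$ be a nonempty compact convex subset of a Euclidean space. For $z\in Z$, let $\pi(z)=(C_1(z),\dots,C_K(z))$ be a measurable partition of the goods, possibly with null cells, such that each $z\mapsto\one_{C_h(z)}$ is continuous in $L^1$. Let $F(z';z,q,u)$ be continuous on $Z\times Z\times\Delta_K\times\mathbb R^n$ and concave in $z'$. Then there are $z$, $q$ and $x$ such that:
\begin{enumerate}
\item[(i)] $q_h=0$ whenever $C_h(z)$ is null;
\item[(ii)] after deleting the null cells, $\langle\pi(z),x\rangle$ is competitive at $q$;
\item[(iii)] $z$ maximizes $F(\,\cdot\,;z,q,U(x))$ over $Z$.
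\end{enumerate}
\end{lem}

\begin{proof}
Consider the following game. Agent $i$ chooses $\xi^i\in[0,2]^K$ subject to $q\cdot\xi^i\le\kappa_i$, to maximize the utility of $x^i=\sum_h\xi^i_h\one_{C_h(z)}$. An auctioneer chooses $q\in\Delta_K$ to maximize $q\cdot\sum_i\xi^i$. The designer replies to $(z,q,\xi)$ with a maximizer of $F(\,\cdot\,;z,q,U(x))$. All objectives are jointly continuous and concave in the chosen variable, and the budget sets vary continuously because $\kappa_i>0$. By the theorems of Berge and Kakutani, the best replies have a fixed point. It satisfies (iii).

At the fixed point, $\max_h\sum_i\xi^i_h=q\cdot\sum_i\xi^i\le1$. So the allocation is feasible and the upper bound $2$ is slack. By concavity, $\xi^i$ is optimal in the whole budget set in $\mathbb R^K_+$.

Let $H$ index the non-null cells. We have $\sum_{h\in H}q_h\xi^i_h=\kappa_i$, since otherwise agent $i$ could drop the null cells and add a positive constant to her bundle. Summing over $i$ and using feasibility gives $\sum_{h\in H}q_h\ge1$. This proves (i), and (ii) follows.
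\end{proof}

The second lemma is a version of the continuity theorem in Urbinati and LiCalzi (2025).

\begin{lem}\label{l:closed}
The set of vectors $U(x)$ arising from competitive configurations with at most $K$ commodities is compact.
\end{lem}

\begin{proof}
Take a sequence of such configurations. Pad each to $K$ intervals with empty intervals that have zero value and zero holdings. Along a subsequence, the endpoints, the value shares and the holdings $\xi^i\in[0,1]^K$ converge. Then the bundles converge in $L^1$, and so the utilities converge. The limit satisfies the feasibility and budget constraints. If some $\xi\in\mathbb R_+^K$ were affordable and strictly better for $i$ in the limit, then for small $\varepsilon>0$ the same would hold for $(1-\varepsilon)\xi$ far along the subsequence, which is impossible. By the last paragraph of the previous proof, null cells have zero value in the limit. Hence the limit is competitive.
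\end{proof}

\medskip
\noindent{\bf Proposition~\ref{p:welfare}.} \emph{An $r$-allocation $y$ that improves upon a competitive configuration satisfies $r[1+q^*\var(y)]>1$.}

\begin{proof}
Let $S$ be the coalition. For $C\in\pi$, define $v_C$ as $\var(y)$ with the points restricted to $C$. The commodities are disjoint intervals, so $\sum_Cv_C\le\var(y)$.

Choose any points $t^i\in C$ for $i\in S$, and list the distinct ones as $t_0<\dots<t_l$. Then
$$y^i(t^i)\le y^i(t_0)+\sum_{j=1}^l\left[y^i(t_j)-y^i(t_{j-1})\right]^+ .$$
Let $\hat y^i_C=\sup_Cy^i$. Summing over $i$ and taking the supremum over the points gives
$$\sum_{i\in S}\hat y^i_C\le r\kappa(S)(1+v_C).$$
By monotonicity, agent $i\in S$ strictly prefers the $\pi$-bundle $\hat y^i$ to $x^i$, so it costs more than $\kappa_i$. Therefore
\begin{equation}\label{e:round}
\kappa(S)<\sum_Cq_C\sum_{i\in S}\hat y^i_C .
\end{equation}
The right-hand side is at most $r\kappa(S)\sum_Cq_C(1+v_C)\le r\kappa(S)[1+q^*\var(y)]$.
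\end{proof}

\medskip
\noindent{\bf Theorem~\ref{t:main}(a).} \emph{There is a balanced configuration with $m$ commodities, and every improvement upon it with variation at most $v$ has $r>m/(m+v)$.}

\begin{proof}
Let $Z=\Delta_m$, and let $\pi(z)$ consist of consecutive intervals of lengths $z_1,\dots,z_m$. Apply Lemma~\ref{l:fixed} with $F=-z'\cdot q$. By (iii), every interval of positive length has the smallest value share. If some interval had length zero, then by (i) the smallest share would be zero. All the shares would then be zero, which is impossible. So all $m$ intervals have positive length and the same value. The bound follows from Proposition~\ref{p:welfare} with $q^*=1/m$.
\end{proof}

\medskip
\noindent{\bf Proposition~\ref{p:multi}.} \emph{There is a balanced nested configuration of type $(m_j)$, and every improvement upon it based on a grid of type $(k_j)$ has $r>\prod_jm_j/(m_j+k_j-1)$.}

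\begin{proof}
The classes form a tree whose leaves are the commodities. Each class at depth $j-1$ is divided according to a vector of lengths in $\Delta_{m_j}$. Let $Z$ be the product of these simplices. For a class $D$ other than the root, let $z_D$ be its coordinate and let $q(D)$ be the total value of the leaves descending from it. Apply Lemma~\ref{l:fixed} with $F=-\sum_Dz'_Dq(D)$.

Consider a class of positive value. Its children with $z_D>0$ have the smallest value among its children, and those with $z_D=0$ have value zero. As in the previous proof, all its children have the same positive value. By induction from the root, the configuration is balanced.

Superimposing the grid gives a nested partition with at most $m_j+k_j-1$ intervals at stage $j$. So at most $\prod_j(m_j+k_j-1)$ pairs formed by a commodity and a grid cell have a non-null intersection. Let $\hat y^i_C$ be the essential supremum of $y^i$ on $C$. Then $\sum_{i\in S}\hat y^i_C$ is at most $r\kappa(S)$ times the number of such pairs involving $C$. Now apply \eqref{e:round} with $q_C=1/\prod_jm_j$.
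\end{proof}

In the next two proofs, given a triangulation of $Z$, we write $\varphi_a(z)$ for the barycentric coordinate of $z$ at the vertex $a$. These functions are continuous and sum to $1$, and the vertices with $\varphi_a(z)>0$ span the smallest simplex containing $z$.

\medskip
\noindent{\bf Theorem~\ref{t:stable}(a).} \emph{There is a $k$-stable competitive configuration with at most $n(k-1)+1$ commodities.}

\begin{proof}
For $\rho\in\Pi_k$ and $u\in\mathbb R^n$, define
$$e(\rho,u)=\max_{S,\,y}\ \min_{i\in S}\left[U_i(y^i)-u_i\right],\qquad E(u)=\sup_{\rho\in\Pi_k}e(\rho,u),$$
where $y$ ranges over the $1$-allocations of $\rho$-bundles for $S$. Both are finite, because $U_i(0)\le U_i(y^i)\le U_i(1)$. A configuration is $k$-stable if and only if $E(U(x))\le0$.

The functions $e(\rho,\cdot)$ and $E$ are $1$-Lipschitz in the sup norm, and both fall by $s$ when $s$ is added to all coordinates of $u$. Hence $E(u)-e(\rho,u)$ depends on $u$ only through $P(u)=(u_i-u_n)_{i<n}$. Write it as $R(\rho,P(u))$. Then $R(\rho,\cdot)$ is $2$-Lipschitz. Let $Z\subset\mathbb R^{n-1}$ be a simplex containing $P(U(x))$ for all configurations.

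Fix $\varepsilon>0$. Take a triangulation of $Z$ with mesh at most $\varepsilon$ and pass to its barycentric subdivision. Color each new vertex by the dimension of the face of which it is the barycenter. There are $n$ colors, and the vertices of any simplex have distinct colors. For each vertex $a$, choose $\rho_a\in\Pi_k$ with $R(\rho_a,a)\le\varepsilon$. Let $\theta_a\in[0,1]^{k-1}$ list its cuts, padded with zeros. For each color $l$, define
$$\theta^l(z)=\sum_{a\text{ of color }l}\min\{1,n\varphi_a(z)\}\,\theta_a .$$
At most one term is nonzero, so $\theta^l$ maps $Z$ continuously into $[0,1]^{k-1}$. Sort the $n(k-1)$ coordinates of these $n$ vectors, and let $\pi(z)$ consist of the $n(k-1)+1$ possibly null intervals that they determine. At every $z$, some vertex $a$ has $\varphi_a(z)\ge1/n$. For this vertex, $\pi(z)$ contains all the cuts of $\rho_a$, and $R(\rho_a,z)\le3\varepsilon$.

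Apply Lemma~\ref{l:fixed} with $F=-\|z'-P(u)\|_2^2$. We obtain a competitive configuration $\langle\pi(z),x\rangle$ with $z=P(u)$, where $u=U(x)$. Take $a$ as above. Every $\rho_a$-bundle is a $\pi(z)$-bundle, and a $1$-allocation of such bundles for $S$ costs $\kappa(S)$ in total. So some member of $S$ can afford her part of it, which gives $e(\rho_a,u)\le0$. Hence $E(u)\le3\varepsilon$. Let $\varepsilon\to0$, and use Lemma~\ref{l:closed} and the continuity of $E$.
\end{proof}

\medskip
\noindent{\bf Theorem~\ref{t:separable}(a).} \emph{With separable utilities, some competitive configuration with at most $k+2n-1$ commodities attains, for some $\lambda\in\Delta_n$, at least the $\lambda$-weighted welfare of every configuration with at most $k$ commodities.}

\begin{proof}
For $\lambda\in\Delta_n$, let $W(\lambda,\pi)$ be the maximum of $\lambda\cdot U(y)$ over the configurations $\langle\pi,y\rangle$. Let $W_k(\lambda)=\sup_{\pi\in\Pi_k}W(\lambda,\pi)$, and let $B$ bound all $|U_i(0)|$ and $|U_i(1)|$. Then $|W|\le B$, and $W$ is continuous in the cuts. It is also convex and Lipschitz in $\lambda$, uniformly in $\pi$, so $W_k$ is continuous. By Lemma~\ref{l:closed} and the compactness of $\Delta_n$, it suffices to find, for each $\varepsilon>0$, a competitive configuration with at most $k+2n-1$ commodities and a $\lambda$ with $\lambda\cdot U(x)\ge W_k(\lambda)-\varepsilon$.

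\smallskip
\emph{Step 1: a shadow cost for cuts.} Let $c_0=\varepsilon/(2k+4n)$ and $c_1>\max\{2B,c_0\}$. The polytope $Z=\Delta_n\times[c_0,c_1]$ has dimension $n$. Let $N(\pi)$ be the number of cuts of $\pi$. For $z=(\lambda,c)$, put
$$L_z(\pi)=W(\lambda,\pi)-cN(\pi),\qquad L^*_z=\max_\pi L_z(\pi).$$
A classification with more than $2B/c_0$ cuts does worse than the trivial one. So the maximum is attained, and the relevant functions $z\mapsto L_z(\pi)$ are uniformly Lipschitz. When $c=c_1$, only the trivial classification is optimal.

Let $\eta=\varepsilon/(2n+2)$. Triangulate $Z$, and choose for each vertex $a$ a maximizer $\pi_a$ of $L_a$. We take the triangulation so fine that $L_z(\pi_a)\ge L_z^*-\eta$ whenever $\varphi_a(z)>0$. Order the vertices once and for all. Divide $\mathcal I$ into consecutive blocks of lengths $\varphi_a(z)$, and let $\pi(z)$ consist of the intersections of each block $a$ with the commodities of $\pi_a$. These cells vary continuously with $z$, as Lemma~\ref{l:fixed} requires. Null cells are ignored in counting cuts.

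\smallskip
\emph{Step 2: the loss from splicing.} Fix $z=(\lambda,c)$. Let the non-null blocks have endpoints $0=\tau_0<\dots<\tau_{l+1}=1$, where $l\le n$, and let $\pi_0,\dots,\pi_l$ be their classifications. Let $y_j$ be an allocation attaining $W(\lambda,\pi_j)$, and define
$$G_j(\tau)=\int_0^\tau\sum_i\lambda_iu_i(t,y^i_j(t))\,dt-c\cdot\#\{\text{cuts of }\pi_j\text{ in }(0,\tau]\}.$$
Then $G_j(0)=0$ and $G_j(1)\ge L^*_z-\eta$. Using $y_{j-1}$ to the left of $\tau_j$ and $y_j$ to the right is feasible, at the cost of at most one cut at $\tau_j$ besides the inherited ones. By separability,
$$G_{j-1}(\tau_j)+G_j(1)-G_j(\tau_j)-c\le L_z^*,$$
and so $G_{j-1}(\tau_j)-G_j(\tau_j)\le c+\eta$. Exchanging the roles of $y_{j-1}$ and $y_j$ gives
$$|G_{j-1}(\tau_j)-G_j(\tau_j)|\le c+\eta .$$
Now use $y_j$ on the $j$-th block for every $j$. This is feasible under $\pi(z)$, and thus
\begin{align*}
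L_z(\pi(z))&\ge\sum_{j=0}^l\left[G_j(\tau_{j+1})-G_j(\tau_j)\right]-lc\\
&=G_l(1)+\sum_{j=1}^l\left[G_{j-1}(\tau_j)-G_j(\tau_j)\right]-lc\ \ge\ L^*_z-2nc-\frac\varepsilon2 .
\end{align*}
Define the continuous function $D(z)=W(\lambda,\pi(z))-W_k(\lambda)+\varepsilon$. Since $L_z^*\ge W_k(\lambda)-c(k-1)$, we obtain
\begin{equation}\label{e:D}
D(z)\ge c\left[N(\pi(z))-(k+2n-1)\right]+\frac\varepsilon2 .
\end{equation}

\smallskip
\emph{Step 3: the fixed point.} Apply Lemma~\ref{l:fixed} with
$$F\left((\lambda',c');z,q,u\right)=\lambda'\cdot u-W(\lambda',\pi(z))+c'D(z).$$
We obtain $z=(\lambda,c)$ and a competitive configuration $\langle\pi(z),x\rangle$. Let $u=U(x)$.

If $D(z)<0$, the designer chooses $c=c_0$, and then \eqref{e:D} gives $D(z)>0$, a contradiction. If $D(z)=0$, then \eqref{e:D} gives $N(\pi(z))<k+2n-1$. If $D(z)>0$, then $c=c_1$. In this case all the vertices with $\varphi_a(z)>0$ lie on the face $c=c_1$ and carry the trivial classification, so $N(\pi(z))\le n$. Hence $D(z)\ge0$, and $\pi(z)$ has at most $k+2n-1$ commodities.

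Finally, consider the vectors that lie weakly below the utilities of some configuration based on $\pi(z)$. They form a convex set, by concavity. This set contains $u$, and $u$ is not interior to it because $x$ is competitive. A supporting hyperplane gives $\lambda'\in\Delta_n$ with $\lambda'\cdot u=W(\lambda',\pi(z))$. The designer's choice $\lambda$ does at least as well as $\lambda'$, so
$$\lambda\cdot u\ge W(\lambda,\pi(z))\ge W_k(\lambda)-\varepsilon,$$
as required.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Arrow, K.J., and G. Debreu (1954). Existence of an equilibrium for a competitive economy. \emph{Econometrica} 22.
\item Avvakumov, S., and R. Karasev (2023). Equipartition of a segment. \emph{Mathematics of Operations Research} 48. arXiv:2009.09862.
\item Bulow, J., and P. Klemperer (1996). Auctions versus negotiations. \emph{American Economic Review} 86.
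\item Debreu, G. (1951). The coefficient of resource utilization. \emph{Econometrica} 19.
\item Demange, G., and G. Laroque (1995). Optimality of incomplete markets. \emph{Journal of Economic Theory} 65.
\item Dierker, E., H. Dierker, and B. Grodal (2002). Nonexistence of constrained efficient equilibria when markets are incomplete. \emph{Econometrica} 70.
\item Eisenberg, E. (1961). Aggregation of utility functions. \emph{Management Science} 7.
\item Garg, J., Y. Tao, and L.A. V\'egh (2025). Approximating competitive equilibrium by Nash welfare. \emph{Proceedings of SODA}. arXiv:2402.09994.
\item Guesnerie, R. (1975). Pareto optimality in non-convex economies. \emph{Econometrica} 43.
\item Gul, F., W. Pesendorfer, and T. Strzalecki (2017). Coarse competitive equilibrium and extreme prices. \emph{American Economic Review} 107.
\item Kroer, C., A. Peysakhovich, E. Sodomka, and N.E. Stier-Moses (2022). Computing large market equilibria using abstractions. \emph{Operations Research} 70. arXiv:1901.06230.
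\item Levin, J., and P. Milgrom (2010). Online advertising: Heterogeneity and conflation in market design. \emph{American Economic Review} 100.
\item McAfee, R.P. (2002). Coarse matching. \emph{Econometrica} 70.
\item Negishi, T. (1960). Welfare economics and existence of an equilibrium for a competitive economy. \emph{Metroeconomica} 12.
\item Scitovsky, T. (1941). A note on welfare propositions in economics. \emph{Review of Economic Studies} 9.
\item Starr, R.M. (1969). Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica} 37.
\item Stromquist, W., and D.R. Woodall (1985). Sets on which several measures agree. \emph{Journal of Mathematical Analysis and Applications} 108.
\item Urbinati, N., and M. LiCalzi (2025). Market allocations under conflation of goods. \emph{International Economic Review}. arXiv:2412.18875.
\item Wilson, R. (1989). Efficient and competitive rationing. \emph{Econometrica} 57.
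\end{list}
}

\end{document}
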